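\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\oo}{\mathfrak o}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{On the equation $N_{K/k}(\Xi)=P(t)$: a short proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
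For three types of varieties given by $N_{K/k}(\Xi)=P(t)$ over a number
field, Wei proved that the Brauer--Manin obstruction controls:
\begin{enumerate}[(i)]
\item the Hasse principle and weak approximation, under Schinzel's hypothesis;
\item the existence of a zero-cycle of degree $1$, unconditionally.
\end{enumerate}
We give a short proof of both statements. It treats the three types together
and computes no Brauer group. The argument for (ii) applies to every $K$ and
every $P(t)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field. On a smooth proper geometrically rational
$k$-variety, the rational points are conjectured to be dense in the
Brauer--Manin set. One also expects a zero-cycle of degree $1$ to exist
whenever the Brauer--Manin obstruction allows it. A much studied test case is
the equation
\begin{equation}\label{main}
N_{K/k}(\Xi)=P(t),
\end{equation}
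where $K$ is a finite product of finite extensions of $k$ and $P(t)\in k[t]$
is nonzero. Wei \cite{Wei} studied the following three types.
\begin{enumerate}[(1)]
\item $K/k$ is an abelian field extension, and $T=R^1_{K/k}\G_m$ satisfies
$\Sha^2_\omega(\widehat T)_P=\Sha^2_\omega(\widehat T)$ (the notation is
explained in Section 1).
\item The equation is
$(x_1^2-ax_2^2)(y_1^2-by_2^2)(z_1^2-abz_2^2)=P(t)$, with $a,b\in k^\times$.
\item $K/k$ is a non-Galois field extension of prime degree. If $F_0/k$ is the
maximal abelian subextension of its Galois closure, then for each irreducible
factor $p_i$ of $P$ the field $L_i=k[t]/(p_i)$ satisfies
\begin{equation}\label{cond}
F_0\not\subset L_i,\quad\text{or}\quad KL_i/L_i\text{ is abelian}.
\end{equation}
\end{enumerate}
His main result has two parts. In Section 3 we prove the first:

\begin{thm}\label{A}
Let $V$ be the smooth locus of a variety of type {\rm(1)}, {\rm(2)} or
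{\rm(3)}, and let $X$ be a smooth proper model of $V$. Under Schinzel's
hypothesis, $X(k)$ is dense in the Brauer--Manin set of $X$.
\end{thm}

In Section 4 we prove the second, without restricting to the three types:

\begin{thm}\label{B}
Let $X$ be a smooth proper model of the smooth locus of \eqref{main}, with $K$
and $P$ arbitrary. If $X$ has a family of local zero-cycles of degree $1$
orthogonal to $\Br(X)$, then $X$ has a zero-cycle of degree $1$.
\end{thm}

Neither statement is new. The use of Schinzel's hypothesis goes back to
Colliot-Th\'el\`ene and Sansuc \cite{CS82}, and its substitute for zero-cycles
to Salberger \cite{Sal}; both were developed in \cite{CSD,CSS}. Wei gives a
separate argument for each type and each theorem. Smeets \cite{Sm} simplified
and generalised the treatment of (1) and (2), and Liang \cite{Li} obtained
related results on zero-cycles. Theorem \ref{B} for arbitrary $K$ follows from
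the fibration theorem of Harpaz and Wittenberg \cite[Theorem 1.3]{HW}. For
rational points, \cite[Theorem 1.4]{HWW} handles fibres split by cyclic
extensions or by certain extensions of prime degree.

When the fibres can fail the Hasse principle, all these proofs choose generators
for the Brauer group of the generic fibre of a compactification, control their
values near the bad fibres, and specialise them. We do none of this. A single
descent, carried out in Section 2, rewrites the polynomial as
\[
P(t)=N_{K/k}(\Xi_0)\prod_i
N_{L_i/k}\Bigl(\frac{\theta_i-t}{\beta_i}\Bigr)^{e_i},
\]
where $\theta_i\in L_i$ is a root of $p_i$, and where the elements
$(\theta_i-t)/\beta_i$ can be made local norms at any given place. This is
the only use of the Brauer--Manin condition.

For Theorem \ref{A}, Schinzel's hypothesis makes these elements local norms at
all places at once. The condition on $\Sha^2_\omega$ then turns the product
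into a global norm. For Theorem \ref{B}, we build a closed point from a
polynomial $g$ with prescribed values $g(\theta_i)$. The obstruction in the
fibre then vanishes by the symmetry of the resultant of $g$ and $P$. This
needs only strong approximation in affine space, and no theorem on prime
values.

Several ideas are borrowed. Proposition \ref{descent} is an instance of descent
on open varieties by the formal lemma, due to Colliot-Th\'el\`ene and
Skorobogatov (see \cite{CSk,Book}). Descent was applied to \eqref{main} in
\cite{CHS,DSW} and, closest to our use, in \cite{Sk}. The auxiliary places in
Section 3 come from \cite{Wei}, where the idea is credited to
Colliot-Th\'el\`ene and Wittenberg; see also \cite[Theorem 4.6]{HSW}. Smeets
\cite{Sm} showed that one cyclic factor suffices in type (2). The shape
$g=r+ph$ in Section 4 comes from Salberger's device, and the use of strong
approximation in place of Dirichlet's theorem comes from \cite{HW}. The results
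that we quote are stated in Section 1. All of them predate \cite{Wei} and
already underlie the proofs there.

\section{Some notation, and some recollections}

Tensor products are over $k$. For a finite \'etale $k$-algebra $A$ and any
commutative $k$-algebra $C$, we write $N_{A/k}$ for the norm map
$A\otimes C\to C$. An element of $N_{A/k}((A\otimes C)^\times)$ is called a
\emph{norm from $A$}. Over a local field, the norm map on invertible elements
is open, and units are norms from unramified algebras.

Let $p_1,\dots,p_m$ be the distinct monic irreducible factors of $P$, with
multiplicities $e_1,\dots,e_m$. Put $p=\prod p_i$ and
$L=k[t]/(p)=\prod L_i$, and let $\theta=(\theta_i)$ be the class of $t$. We fix
embeddings $L_i\subset\bar k$. Define
\[
\nu:R_{L/k}\G_m\to\G_m,\qquad \nu(y)=\prod_i N_{L_i/k}(y_i)^{e_i}.
\]
This map commutes with every $N_{A/k}$, and
\[
P(t)=c\,\nu(\theta-t)\quad\text{for some }c\in k^\times .
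\]

For a Galois module $M$, let $\Sha^j(k,M)\subset H^j(k,M)$ consist of the
classes that vanish at every place. Let $\Sha^2_\omega(M)\subset H^2(k,M)$
consist of the classes that vanish on every procyclic subgroup of
$\Gal(\bar k/k)$. For a $k$-torus $T$ with character module $\widehat T$, the
formula for $\nu$ also defines a homomorphism $\nu:R_{L/k}(T_L)\to T$. Up to
sign, its dual is the map $j_P:\widehat T\to\widehat T\otimes_\Z\Z_P$ of
\cite{CHS,Wei}. By definition, $\Sha^2_\omega(\widehat T)_P$ is the kernel of
the induced map $\nu^*$ on $\Sha^2_\omega(\widehat T)$. So the condition in (1)
says that $\nu^*$ kills $\Sha^2_\omega(\widehat T)$.

Let $W$ be a smooth geometrically integral $k$-variety. We write $\Br_\nr(W)$
for the Brauer group of a smooth proper model; it is contravariant for all
morphisms of such varieties. We write $\Br_0(W)$ for the image of $\Br(k)$. A
family $(z_v)$ of zero-cycles of degree $1$ on the $W_{k_v}$, for instance a
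family of local points, is called \emph{unobstructed} if
$\sum_v\inv_v\langle\mathcal A,z_v\rangle=0$ for all
$\mathcal A\in\Br_\nr(W)$.

We shall work on the smooth variety
\[
U:\quad N_{K/k}(\Xi)=P(t)\neq0 .
\]
Any smooth proper model $X$ shares a dense open subset with $U$. Local points
of $X$ can be moved slightly into this subset without changing the
Brauer--Manin pairing, because $X$ is geometrically rational and so
$\Br(X)/\Br_0(X)$ is finite. Local zero-cycles can be moved into it by rational
equivalence \cite[p.~599]{CT05}. Conversely, $U(F)\ne\emptyset$ implies
$X(F)\neq\emptyset$ for any field $F\supset k$, by the Lang--Nishimura lemma.
It therefore suffices to prove both theorems for unobstructed families on $U$.

Besides class field theory, we use four standard results.

\medskip\noindent
{\bf(F) Harari's formal lemma} (\cite[Corollaire 2.6.1]{Ha},
\cite[\S3.2]{CSD}).
Let $(z_v)$ be an unobstructed family on $W$, let $B\subset\Br(W)$ be finite,
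and let $S$ be a finite set of places. There are a finite set $S'\supset S$ and
zero-cycles $z_v'$ of degree $1$ on $W_{k_v}$, for $v\in S'$, such that
$\sum_{v\in S'}\inv_v\langle\mathcal A,z'_v\rangle=0$ for all
$\mathcal A\in B$. If the $z_v$ are local points, the $z_v'$ can be taken to be
local points, with $z'_v=z_v$ for $v\in S$.

\medskip\noindent
{\bf(D) Duality for tori} (\cite[Theorem I.4.20]{Mi}).
For a $k$-torus $T$, the group $H^1(k,\widehat T)$ is finite, and the local
cup-products give an exact sequence
\[
H^1(k,T)\to\bigoplus_vH^1(k_v,T)\to\Hom(H^1(k,\widehat T),\Q/\Z).
\]
The groups $\Sha^1(k,T)$ and $\Sha^2(k,\widehat T)$ are finite and dual to each
other.

\medskip\noindent
{\bf(S) Torsors under tori} (\cite[\S\S8--9]{San}, \cite[\S9]{CS87}).
Let $W$ be a $k$-torsor under a torus $T$.
\begin{enumerate}[(S1)]
\item If some family of local points is orthogonal to the classes in
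$\Br_\nr(W)$ that are constant over every $k_v$, then $W(k)\neq\emptyset$.
\item Every unobstructed family of local points lies in the closure of $W(k)$
in $\prod_vW(k_v)$.
\item There is an injection
$\Br_\nr(W)/\Br_0(W)\hookrightarrow\Sha^2_\omega(\widehat T)$, functorial in
the pair $(T,W)$. It is induced by
$\bar k[W]^\times/\bar k^\times=\widehat T$.
\item If $T$ is the norm one torus of a field extension of prime degree, then
$\Sha^2_\omega(\widehat T)=0$ \cite[Proposition 9.1]{CS87}.
\end{enumerate}

\medskip\noindent
{\bf(H) Schinzel's hypothesis over $k$} (Serre; \cite[Proposition 4.1]{CSD}).
Schinzel's hypothesis implies the following. Let $f_1,\dots,f_m$ be pairwise
coprime irreducible polynomials over $k$, and let $S'$ be a finite set of
places containing a certain finite set that depends only on the $f_i$. Let
$s_v\in k_v$ be given for the finite places $v\in S'$. Then there is $s\in k$,
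integral outside $S'$, arbitrarily close to the $s_v$ and arbitrarily large at
the archimedean places, such that each $f_i(s)$ is a unit outside $S'$ except
possibly at one place, where it is a uniformizer.

\section{The descent}

Fix a finite Galois extension $E/k$ that splits $K$ and $L$, and put
$n=[E:k]$. Then $U(E)\neq\emptyset$. In any commutative $k$-algebra, $n$-th
powers of invertible elements are norms from $E$. Norms from $E$ are norms from
each field factor of $K$, hence from $K$.

In the torus $R_{L/k}\G_m\times R_{K/k}\G_m$, with coordinates $(y,\Xi)$,
consider
\[
T':\ N_{K/k}(\Xi)=\nu(y),\qquad\qquad Z:\ N_{K/k}(\Xi)=c\,\nu(y).
\]
The group $T'$ is the kernel of a primitive character, so it is a torus. It is
split by $E$, and $Z$ is a torsor under it. There is a morphism
\[
\varphi:U\to Z,\qquad(t,\Xi)\mapsto(\theta-t,\Xi).
\]
For a zero-cycle $z=\sum n_MM$ of degree $1$ on $U_{k_v}$, put
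$\varphi(z)=\prod N_{k_v(M)/k_v}(\varphi(M))^{n_M}$, computed in the ambient
torus. This lies in $Z(k_v)$ because $\deg z=1$.

\begin{prop}\label{descent}
Let $(z_v)$ be an unobstructed family on $U$. There are a point
$(\beta,\Xi_0)\in Z(k)$ and zero-cycles $z'_v$ of degree $1$ on $U_{k_v}$ such
that
\begin{equation}\label{desc}
\varphi(z'_v)\in(\beta,\Xi_0)\cdot N_{E/k}\bigl(T'(E\otimes k_v)\bigr)
\quad\text{for every place }v.
\end{equation}
Suppose that the $z_v$ are local points and that $S$ is a finite set of places.
Then the $z'_v$ can be taken to be local points, with $z'_v=z_v$ and with
$(\beta,\Xi_0)$ arbitrarily close to $\varphi(z_v)$ for $v\in S$.
\end{prop}

\begin{proof}
If $\mathcal A\in\Br_\nr(Z)$ is constant over $k_v$, then
$\mathcal A(\varphi(z_v))$ and $\langle\varphi^*\mathcal A,z_v\rangle$ both
equal that constant. So (S1) gives a point $x_0\in Z(k)$.

Put $Q=R_{E/k}(T'_E)$ and consider the exact sequence
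\[
1\longrightarrow R\longrightarrow Q\xrightarrow{\,N_{E/k}\,}T'
\longrightarrow1 .
\]
Over $\bar k$ the norm is the product map $T'^{\,n}\to T'$, so $R$ is a torus.
Let $\delta$ denote the connecting map. By Hilbert's Theorem 90 we have
$H^1(k,Q)=0$, so $\delta:T'(k)\to H^1(k,R)$ is onto.

Pull $Q\to T'$ back along $x_0^{-1}\varphi:U\to T'$. This gives an $R$-torsor
$Y\to U$, with class $[Y]\in H^1(U,R)$. Since $\delta$ commutes with
corestriction, the projection formula gives
\[
\langle[Y]\cup\chi,z\rangle=\delta(x_0^{-1}\varphi(z))\cup\chi
\]
for every $\chi\in H^1(k,\widehat R)$ and every local zero-cycle $z$ of degree
$1$.

The variety $Y$ is geometrically integral, so we may enlarge $S$ (taken empty
if none is given) until $Y(k_v)\neq\emptyset$ for all $v\notin S$. Apply (F) to
the finitely many classes $[Y]\cup\chi$, obtaining $S'$ and $z'_v$ for
$v\in S'$. For $v\notin S'$, let $z'_v$ be the image of a point of $Y(k_v)$.
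The classes $\delta(x_0^{-1}\varphi(z'_v))\in H^1(k_v,R)$ vanish for
$v\notin S'$, and their family is orthogonal to $H^1(k,\widehat R)$. By (D) it
comes from a global class $\delta(x_1)$, with $x_1\in T'(k)$. Thus
\[
\varphi(z'_v)=x_0x_1N_{E/k}(q_v),\qquad q_v\in T'(E\otimes k_v),
\]
for all $v$. As $T'_E$ is split, there is $q\in T'(E)$ arbitrarily close to
$q_v$ for $v\in S$. Take $(\beta,\Xi_0)=x_0x_1N_{E/k}(q)$.
\end{proof}

If $P$ is constant, then $L=0$ and $U=\mathbb A^1\times Z$, and the proposition
already proves both theorems. From now on $P$ is not constant.

\section{Rational points, assuming Schinzel's hypothesis}

Let $K_1$ be one of the field factors of $K$, and put $T=R^1_{K_1/k}\G_m$. Call
an element of $\Gal(\bar k/k)$ \emph{good} if the lengths of its orbits on
$\Hom_k(K_1,\bar k)$ have greatest common divisor $1$. The three types are
special cases of one statement.

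\begin{thm}\label{points}
Assume Schinzel's hypothesis, and suppose that:
\begin{enumerate}[\rm(a)]
\item $\Sha^2_\omega(\widehat T)_P=\Sha^2_\omega(\widehat T)$;
\item for each $i$ there are a finite abelian extension $A_i/L_i$ and an
element $\sigma_i\in\Gal(A_i/L_i)$ whose lifts to $\Gal(\bar k/L_i)$ are all
good.
\end{enumerate}
Then every unobstructed family of local points of $U$ lies in the closure of
$U(k)$ in $\prod_vU(k_v)$.
\end{thm}

We need two lemmas. The first explains the role of (a).

\begin{lem}\label{push}
Assume {\rm(a)}. Let $\alpha\in L^\times$, and suppose that
$\alpha=N_{K_1/k}(y_v)$ with $y_v\in(K_1\otimes L\otimes k_v)^\times$ for every
$v$. Then $\nu(\alpha)=N_{K_1/k}(\xi)$ for some $\xi\in K_1^\times$, which can
be taken arbitrarily close to $\nu(y_v)$ at finitely many given places.
\end{lem}

\begin{proof}
The equation $N_{K_1/k}(y)=\alpha$ defines a torsor $W_1$ under $R_{L/k}(T_L)$.
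The equation $N_{K_1/k}(\xi)=\nu(\alpha)$ defines a torsor $W_2$ under $T$. The
map $\nu:W_1\to W_2$ is equivariant for $\nu:R_{L/k}(T_L)\to T$. By (a) and
(S3), every class in $\Br_\nr(W_2)$ pulls back to a constant class on $W_1$.
Hence the family $(\nu(y_v))$ is unobstructed, and (S2) applies.
\end{proof}

The second is a form of (H) that allows approximation at the archimedean
places.

\begin{lem}\label{prime}
Assume Schinzel's hypothesis. Let $t_0\in k$ be such that each $\theta_i-t_0$
has valuation $1$ at some finite place of $L_i$. Let $S$ be a finite set of
places of $k$ containing the archimedean ones. Then there is $\lambda\in k$,
arbitrarily close to $t_0$ at the places of $S$, with the following property.
For each $i$, the valuation of $\theta_i-\lambda$ is divisible by $n$ at every
place of $L_i$ not above $S$, except possibly at one place $u_i$, where it is
$1$ modulo $n$.
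\end{lem}

\begin{proof}
Put $\pi_i(s)=(\theta_i-t_0)s^n+1$ and $f_i(s)=N_{L_i/k}(\pi_i(s))\in k[s]$.
The reciprocal polynomial of $\pi_i$ is Eisenstein, so $\pi_i$ is irreducible
over $L_i$. A root $\rho$ of $\pi_i$ satisfies $\theta_i=t_0-\rho^{-n}$. So
$k(\rho)$ contains $L_i$, and has degree $n[L_i:k]=\deg f_i$ over $k$. Hence
$f_i$ is irreducible. The $f_i$ are pairwise coprime, since each root $\rho$ of
$f_i$ satisfies $p_i(t_0-\rho^{-n})=0$.

Choose $S'\supset S$ large enough for (H), and such that $\theta-t_0$ is
integral outside $S'$. By (H), choose $s$ of large absolute value at the places
of $S$ and of small absolute value at those of $S'\setminus S$. Above
$S'\setminus S$, the element $\pi_i(s)$ is close to $1$. Outside $S'$ it is
integral with norm $f_i(s)$, so it is a unit except possibly at one place,
where its valuation is $1$. Now take $\lambda=t_0-s^{-n}$, so that
$\theta_i-\lambda=s^{-n}\pi_i(s)$.
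\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
Choose $E$ to contain all the $A_i$. Let $S$ be the finite set of places at
which we wish to approximate. Proposition \ref{descent} gives
$(\beta,\Xi_0)\in Z(k)$ and points $(t_v,\Xi_v)\in U(k_v)$, equal to the given
ones for $v\in S$, such that $(\theta-t_v)/\beta$ is a norm from $E$ for every
$v$. For $v\in S$, moreover, $(\theta-t_v)/\beta$ is close to $1$ and $\Xi_0$
is close to $\Xi_v$.

Choose a finite set $S_1\supset S$, containing the archimedean places, outside
which $E/k$ is unramified, $\beta$ is a unit, and $p$ is integral with
separable reduction. By Chebotarev's theorem there are distinct places
$v_1,\dots,v_m\notin S_1$ and places $w_i$ of $L_i$, of degree $1$ over $v_i$,
such that the Frobenius of $w_i$ in $A_i/L_i$ is $\sigma_i^{-1}$. Replace
$t_{v_i}$ by an element of $\oo_{v_i}$ for which $\theta_i-t_{v_i}$ has
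valuation $1$ at $w_i$. Since $p$ is separable modulo $v_i$, the element
$\theta-t_{v_i}$ is a unit at all other places of $L$ above $v_i$.

Put $S_2=S_1\cup\{v_1,\dots,v_m\}$, and choose $t_0\in k$ close to $t_v$ for
$v\in S_2$. Apply Lemma \ref{prime} to $t_0$ and $S_2$, and put
\[
\alpha=(\alpha_i)=(\theta-\lambda)/\beta\in L^\times .
\]
At every place of $L_i$ other than $w_i$ and $u_i$, the element $\alpha_i$ is a
local norm from $E$. Above $S_1$ this holds by continuity. Elsewhere it holds
because $E$ is unramified and the valuation of $\alpha_i$ is divisible by $n$.

The $L_i$-algebra $E\otimes L_i$ is a product of copies of $E\supset A_i$. So
the local Artin symbols of $\alpha_i$ in $A_i/L_i$ are trivial away from $w_i$
and $u_i$. At these two places the valuation of $\alpha_i$ is $1$ modulo $n$,
and $[A_i:L_i]$ divides $n$, so the symbol is the Frobenius. By the reciprocity
law, the Frobenius of $u_i$ is $\sigma_i$, if $u_i$ exists.

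By (b), the Frobenius elements at $w=w_i$ and at $w=u_i$ are therefore good; we
use here that an element and its inverse have the same orbits. This means that
the field factors of $K_1\otimes L_{i,w}$ have degrees over $L_{i,w}$ with
greatest common divisor $1$. So every element of $L_{i,w}^\times$ is a norm
from $K_1$.

We have shown that $\alpha=N_{K_1/k}(y_v)$ is solvable at every place $v$. For
$v\in S$ the element $\alpha$ is close to $1$, so we can take $y_v$ close to
$1$. Lemma \ref{push} gives $\xi\in K_1^\times$, close to $1$ at the places of
$S$, with norm $\nu(\alpha)$. Put $\Xi=\Xi_0\cdot(\xi,1,\dots,1)\in K^\times$.
Then
\[
N_{K/k}(\Xi)=c\,\nu(\beta)\nu(\alpha)=c\,\nu(\theta-\lambda)=P(\lambda),
\]
and $(\lambda,\Xi)$ is close to $(t_v,\Xi_v)$ for $v\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We check (a) and (b). In types (1) and (3), take $K_1=K$. In type (2), $K$ is a
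product of three quadratic \'etale algebras, and we take any field factor
$K_1$. Condition (a) is assumed in type (1). In the other types $[K_1:k]$ is
$1$ or a prime, so (a) follows from (S4).

If $K_1L_i/L_i$ is abelian, take $A_i=K_1L_i$ and $\sigma_i=1$. Each lift of
$\sigma_i$ fixes an embedding of $K_1$, so it is good.

The remaining case is type (3) with $F_0\not\subset L_i$. Take $A_i=F_0L_i$ and
any $\sigma_i\neq1$. Let $\ell=[K:k]$, and let $G\subset\mathcal S_\ell$ be the
Galois group of the Galois closure of $K$. As $K/k$ is not Galois, $[G,G]$ is
nontrivial. A nontrivial normal subgroup of a transitive group of prime degree
is transitive, so $\ell$ divides the order of $[G,G]$. Since
$\ell^2\nmid\#G$, the degree $[F_0:k]$ is prime to $\ell$, and $\ell$-cycles
act trivially on $F_0$. Hence no lift of $\sigma_i$ acts as an $\ell$-cycle.
Its orbit lengths are then less than $\ell$ and have sum $\ell$, so it is good.
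\end{proof}

\begin{rem*}
Thanks to Lemma \ref{prime}, the fibre at infinity plays no part. The usual
way to approximate at archimedean places is to change the coordinate on
$\mathbb P^1$, which can add a linear factor to $P$. In type (3) with $G$
perfect, such a factor does not satisfy \eqref{cond}. The proof above covers
this case too.
\end{rem*}

\section{Existence of zero-cycles of degree 1}

In this section $K$ and $P$ are arbitrary, and Schinzel's hypothesis is not
used. Since $U(E)\neq\emptyset$ and $[E:k]=n$, Theorem \ref{B} follows from the
next result.

\begin{thm}\label{cycles}
If $U$ has an unobstructed family of zero-cycles of degree $1$, then
$U(F)\neq\emptyset$ for some field extension $F/k$ of degree
$d\equiv1\pmod n$.
\end{thm}

Over such a field, a failure of the Hasse norm principle can be detected by
taking the norm down to $k$.

\begin{lem}\label{cores}
Let $F/k$ be a field extension of degree $d\equiv1\pmod n$, and let
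$x\in F^\times$ be a local norm from $K$ at every place of $F$. If
$N_{F/k}(x)\in N_{K/k}(K^\times)$, then $x\in N_{K/k}((K\otimes F)^\times)$.
\end{lem}

\begin{proof}
Put $T=R^1_{K/k}\G_m$, so that
$H^1(F,T)=F^\times/N_{K/k}((K\otimes F)^\times)$. We must show that
$\Cor:\Sha^1(F,T)\to\Sha^1(k,T)$ is injective. It is surjective, because $n$
kills $H^1(k,T)$ and so $\Cor\circ\Res=d$ is the identity. By (D), it now
suffices to prove that $\#\Sha^2(F,\widehat T)\le\#\Sha^2(k,\widehat T)$.

Let $\kappa\in\Sha^2(F,\widehat T)$. Over $EF$ the lattice $\widehat T$ has
trivial action. So $H^1(EF,\widehat T)=0$, and $\Sha^2(EF,\widehat T)=0$ by
Chebotarev's theorem. Hence $\kappa$ is inflated from $\Gal(EF/F)$, which
equals $\Gal(E/k)$ because $d$ is prime to $n$. Thus $\kappa=\Res(\kappa_0)$
for some $\kappa_0\in H^2(k,\widehat T)$ with $n\kappa_0=0$. Then
$\kappa_0=d\kappa_0=\Cor(\kappa)$ lies in $\Sha^2(k,\widehat T)$. So $\Res$
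maps $\Sha^2(k,\widehat T)$ onto $\Sha^2(F,\widehat T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
Take $(\beta,\Xi_0)$ and $(z'_v)$ from Proposition \ref{descent}. Choose a
finite set $S$, containing the archimedean places, outside which $E/k$ is
unramified, $\beta$ and $c$ are units, and $p$ is integral with separable
reduction. For $v\notin S$, the ring $\oo_v[\theta]$ is the maximal order of
$L\otimes k_v$, and $p'(\theta)$ is a unit in it. Choose two places
$v_0,v_1\notin S$ that split completely in $E$, and add $v_1$ to $S$.

\smallskip
\emph{Step 1: local polynomials.}
We find an integer $d\equiv1\pmod n$ with $d\geq2\deg p$ and, for each
$v\in S$, an \'etale algebra $F_v=k_v[\tau_v]$ of degree $d$, such that
\begin{equation}\label{local}
P(\tau_v)\text{ is a norm from }K,\qquad
g_v(\theta)/\beta\text{ is a norm from }E.
\end{equation}
Here $g_v(t)=N_{F_v/k_v}(t-\tau_v)$ is the characteristic polynomial of
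$\tau_v$.

For $v\neq v_1$, make $z'_v$ effective by adding multiples of $n$ to its
coefficients. View the result as a point $(\tau_v,\Xi_v)\in U(F_v)$, where
$F_v$ is the product of the residue fields, repeated according to multiplicity.
The degree of $F_v$ is $1$ modulo $n$. Up to an $n$-th power, $g_v(\theta)$ is
the first coordinate of $\varphi(z'_v)$. So \eqref{local} holds, by
\eqref{desc}.

Using a point of $U(E)$, we may add copies of $E\otimes k_v$ to $F_v$. Each
copy raises the degree by $n$ and multiplies $g_v(\theta)$ by a norm from $E$.
In this way all the degrees can be made equal to one integer $d\ge2\deg p$.
The conditions \eqref{local} are open in $\tau_v$, so we may move $\tau_v$ to a
generator of $F_v$.

For $v=v_1$, take any field $F_v=k_v[\tau_v]$ of degree $d$. Then $g_v$ is
prime to $p$, and \eqref{local} holds because $v_1$ splits completely in $E$.

\smallskip
\emph{Step 2: a global polynomial.}
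For $v\in S$, write $g_v(\theta)=\beta N_{E/k}(y_v)$, and write $g_v=r_v+ph_v$
with $\deg r_v<\deg p$. By strong approximation away from $v_0$, choose
$y\in E\otimes L$ close to $y_v$ for $v\in S$ and integral outside
$S\cup\{v_0\}$. In particular $y$ is invertible. Define $r\in k[t]$ by
\[
\deg r<\deg p,\qquad r(\theta)=\beta N_{E/k}(y).
\]
Then $r$ is close to $r_v$ for $v\in S$, and integral outside $S\cup\{v_0\}$.

Let $\Sigma$ be the finite set of places $v\notin S\cup\{v_0\}$ with
$r(\theta)\notin\oo_v[\theta]^\times$. For $v\in\Sigma$, choose a monic
$h_v\in\oo_v[t]$ of degree $d-\deg p$ such that
$r'(\theta)+p'(\theta)h_v(\theta)=1$. This is possible because $p'(\theta)$ is
a unit and $d-\deg p\geq\deg p$. By strong approximation again, choose a monic
$h\in k[t]$ of degree $d-\deg p$, close to $h_v$ for $v\in S\cup\Sigma$ and
integral outside $S\cup\{v_0\}$.

The polynomial $g=r+ph$ is monic of degree $d$, close to $g_v$ for $v\in S$,
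and integral outside $S\cup\{v_0\}$. It satisfies
\begin{equation}\label{g}
g(\theta)=\beta N_{E/k}(y),\qquad
g'(\theta)\in\oo_v[\theta]^\times\quad\text{for }v\in\Sigma .
\end{equation}
Let $F=k[t]/(g)$, and let $\tau\in F$ be the class of $t$. For $v\in S$ the
polynomial $g_v$ is separable. So the implicit function theorem gives an
isomorphism $F\otimes k_v\simeq F_v$ that sends $\tau$ close to $\tau_v$.
Taking $v=v_1$, we see that $F$ is a field and that $P(\tau)\ne0$.

\smallskip
\emph{Step 3: $P(\tau)$ is a local norm from $K$ at every place $w$ of $F$.}
Above $S$ this follows from \eqref{local}. Above $v_0$ it is clear, since $K$
splits there. Let $w$ lie above $v\notin S\cup\{v_0\}$. Then $\tau\in\oo_w$,
and the units of $\oo_w$ are norms from $K$. If $p(\tau)$ is a unit, so is
$P(\tau)$, and we are done.

Otherwise Hensel's lemma gives a root $\eta\in\oo_w$ of $p$ that is congruent
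to $\tau$. As $p$ is separable modulo $w$, the element $P(\tau)$ is a unit
times a power of $\eta-\tau$. Since $g(\tau)=0$, Taylor's formula gives
\[
g(\eta)\in(\eta-\tau)\bigl(g'(\eta)+(\eta-\tau)\oo_w\bigr).
\]
Thus $r(\eta)=g(\eta)$ is not a unit, so $v\in\Sigma$, and $g'(\eta)$ is a unit
by \eqref{g}. Therefore $\eta-\tau$ is a unit times $g(\eta)$. Applying the
homomorphism $L\to F_w$, $\theta\mapsto\eta$, to \eqref{g}, we see that
$g(\eta)$ is a unit times a norm from $E$. Hence $P(\tau)$ is a norm from $K$
at $w$.

\smallskip
\emph{Step 4: the global norm.}
We compute the resultant of $g$ and $P$ in two ways:
\[
N_{F/k}(P(\tau))=c^d\,\nu\bigl(N_{F/k}(\theta-\tau)\bigr)
=c^d\,\nu(g(\theta))
=c^{d-1}\cdot N_{K/k}(\Xi_0)\cdot N_{E/k}(\nu(y)).
\]
The last equality uses \eqref{g} and $c\,\nu(\beta)=N_{K/k}(\Xi_0)$. Since $n$
divides $d-1$, all three factors lie in $N_{K/k}(K^\times)$. By Step 3 and
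Lemma \ref{cores}, $P(\tau)=N_{K/k}(\Xi)$ for some
$\Xi\in(K\otimes F)^\times$. So $(\tau,\Xi)\in U(F)$.
\end{proof}

\begin{thebibliography}{HWW22}

\bibitem[CT05]{CT05} J.-L. Colliot-Th\'el\`ene, \emph{Un th\'eor\`eme de
finitude pour le groupe de Chow des z\'ero-cycles d'un groupe alg\'ebrique
lin\'eaire sur un corps $p$-adique}, Invent. Math. 159 (2005), 589--606.

\bibitem[CHS03]{CHS} J.-L. Colliot-Th\'el\`ene, D. Harari and
A. N. Skorobogatov, \emph{Valeurs d'un polyn\^ome \`a une variable
repr\'esent\'ees par une norme}, London Math. Soc. Lecture Note Ser. 303
(2003), 69--89.

\bibitem[CS82]{CS82} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Sur le
principe de Hasse et l'approximation faible, et sur une hypoth\`ese de
Schinzel}, Acta Arith. 41 (1982), 33--53.

\bibitem[CS87]{CS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{Principal homogeneous spaces under flasque tori: applications},
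J. Algebra 106 (1987), 148--205.

\bibitem[CSk00]{CSk} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov,
\emph{Descent on fibrations over $\mathbb P^1_k$ revisited}, Math. Proc.
Cambridge Philos. Soc. 128 (2000), 383--393.

\bibitem[CSk21]{Book} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov,
\emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CSS98]{CSS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and
P. Swinnerton-Dyer, \emph{Rational points and zero-cycles on fibred varieties:
Schinzel's hypothesis and Salberger's device}, J. reine angew. Math. 495
(1998), 1--28.

\bibitem[CSD94]{CSD} J.-L. Colliot-Th\'el\`ene and P. Swinnerton-Dyer,
\emph{Hasse principle and weak approximation for pencils of Severi--Brauer and
similar varieties}, J. reine angew. Math. 453 (1994), 49--112.

\bibitem[DSW]{DSW} U. Derenthal, A. Smeets and D. Wei, \emph{Universal torsors
and values of quadratic polynomials represented by norms}, arXiv:1202.3567.

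\bibitem[Ha94]{Ha} D. Harari, \emph{M\'ethode des fibrations et obstruction de
Manin}, Duke Math. J. 75 (1994), 221--260.

\bibitem[HSW14]{HSW} Y. Harpaz, A. N. Skorobogatov and O. Wittenberg, \emph{The
Hardy--Littlewood conjecture and rational points}, Compos. Math. 150 (2014),
2095--2111.

\bibitem[HWW22]{HWW} Y. Harpaz, D. Wei and O. Wittenberg, \emph{Rational points
on fibrations with few non-split fibres}, J. reine angew. Math. 791 (2022),
89--133; arXiv:2109.03547.

\bibitem[HW16]{HW} Y. Harpaz and O. Wittenberg, \emph{On the fibration method
for zero-cycles and rational points}, Ann. of Math. 183 (2016), 229--295.

\bibitem[Li]{Li} Y. Liang, \emph{Towards the Brauer--Manin obstruction on
varieties fibred over the projective line}, arXiv:1210.4190.

\bibitem[Mi06]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second
edition, 2006.

\bibitem[Sal88]{Sal} P. Salberger, \emph{Zero-cycles on rational surfaces over
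number fields}, Invent. Math. 91 (1988), 505--524.

\bibitem[San81]{San} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des
groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew.
Math. 327 (1981), 12--80.

\bibitem[Sk]{Sk} A. N. Skorobogatov, \emph{Descent on toric fibrations},
arXiv:1312.7539.

\bibitem[Sm]{Sm} A. Smeets, \emph{Principes locaux-globaux pour certaines
fibrations en torseurs sous un tore}, arXiv:1305.0756.

\bibitem[Wei14]{Wei} D. Wei, \emph{On the equation $N_{K/k}(\Xi)=P(t)$}, Proc.
London Math. Soc. 109 (2014), 1402--1434; arXiv:1202.4115.

\end{thebibliography}

\end{document}
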